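\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\eorb}{e_{\mathrm{orb}}}

\begin{document}

\title{Openness of Nefness on Complex Surfaces and Nagata's Sixteen Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is not known whether nefness of a line bundle $L$ is a Zariski open condition in families of complex projective varieties. On surfaces the unknown case is $L^2=0$. We prove openness when $L$ has sectional genus at most three, a range in which it fails in positive characteristic. In arbitrary genus we prove that, on a Zariski neighbourhood of a nef fibre, every irreducible curve has $L$-degree at least $-\max\{K\cdot L,0\}/6$. As an application we show that the Seshadri constant of sixteen points in the plane takes only finitely many values, and that it is maximal on a Zariski open set of configurations, not only at very general ones.
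\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\noindent A line bundle which is ample on one fibre of a projective family is ample on all fibres over a Zariski neighbourhood. A line bundle which is nef on one fibre is only known to be nef over the complement of countably many proper subvarieties \cite[Prop.~1.4.14]{Laz04}. This leads to the following question, studied by Moriwaki \cite{Mor92} and recorded in \cite[Rem.~1.4.15]{Laz04}.

\begin{question} \label{open-q}
Let $X\rightarrow T$ be a projective family of complex varieties and $L$ a line bundle on $X$. Is the set $\{t\in T \mid L_t \text{ is nef}\}$ Zariski open?
\end{question}

\noindent Two variants of the question have a negative answer, both already for smooth families of surfaces. Langer \cite{Lan15} gave counterexamples in positive characteristic, and Lesieutre \cite{Les14} gave a counterexample over $\mathbb{C}$ in which $L$ is an $\mathbb{R}$-divisor with irrational coefficients. On the other hand, a nef line bundle on the generic fibre of a family of surfaces stays nef over an open set if it is numerically equivalent to an effective $\mathbb{Q}$-divisor, because then only the components of that divisor have to be tested. This covers numerical dimensions $0$ and $2$. What remains on surfaces are nef line bundles with $L^2=0$ and without a numerically effective multiple. The classical example is
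\[ L = 4\ell - E_1 - \cdots - E_{16} \]
on the blow-up of $\mathbb{P}^2$ in sixteen very general points \cite{Nag59}. Here $\ell$ is the pullback of a line and the $E_i$ are the exceptional curves.

\noindent We answer Question~\ref{open-q} on surfaces when the sectional genus $1+\frac{1}{2}(L^2+K\cdot L)$ is at most $3$. This includes Nagata's example.

\begin{thm} \label{open-thm}
Let $X\rightarrow T$ be a smooth projective family of surfaces over a complex variety $T$, and let $L$ be a line bundle on $X$ with $L_t^2=0$ and $K_{X_t}\cdot L_t\leq 4$. Then $\{t\in T \mid L_t \text{ is nef}\}$ is Zariski open.
\end{thm}

\noindent The same statement is false in characteristic $2$, see Rem.~\ref{char-rem}. We do not settle Question~\ref{open-q} for larger $K\cdot L$, nor in higher dimension. However, for all families of surfaces we can bound the amount by which openness may fail, in terms of the following number.

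\begin{Def} \label{lambda-def}
Let $L$ be an $\mathbb{R}$-divisor with $L^2\geq 0$ on a smooth projective surface $Y$. We set $\lambda(L):=0$ if $L^2>0$, and
\[ \lambda(L) := \tfrac{1}{6}\max\{K_Y\cdot L,0\} \quad \text{if } L^2=0. \]
\end{Def}

\begin{thm} \label{defect-thm}
Let $X\rightarrow T$ be a smooth projective family of surfaces over a complex variety $T$, and let $L$ be an $\mathbb{R}$-Cartier $\mathbb{R}$-divisor on $X$ which is nef on at least one fibre. For every $\delta>0$ there is a Zariski open set $U\subset T$, containing all $t$ for which $L_t$ is nef, such that
\[ L_t\cdot C > -\lambda(L_t)-\delta \]
for all $t\in U$ and all irreducible curves $C\subset X_t$. If $L$ is a line bundle, then $U$ can be chosen such that $L_t\cdot C\geq -\lfloor\lambda(L_t)\rfloor$ for all these curves.
\end{thm}

\noindent The proof compares two estimates for the self-intersection of a curve $C$ with $L\cdot C=-k<0$. If $L^2=0$, the volume function $(L+\epsilon H)^2$ of a nef fibre vanishes only to first order at $\epsilon=0$. Correspondingly, the Hodge index theorem gives only a linear bound: for a curve whose class is close to $nL$ it yields $-C^2\geq 2kn$. The adjunction formula bounds $-C^2$ from above by $K\cdot C+2$, which is about $n\,K\cdot L$. This would prove Thm.~\ref{defect-thm} with $\frac12$ in place of $\frac16$, and Thm.~\ref{open-thm} only for $K\cdot L\leq 0$.

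\noindent The missing factor $3$ comes from the orbifold Bogomolov--Miyaoka--Yau inequality for the pair $(Y,\alpha C)$ with $\alpha$ small. The idea of using this inequality with a variable weight $\alpha$ to bound curves is due to Langer \cite{Lan03} and Miyaoka \cite{Miy08}. Logarithmic inequalities of this kind were applied to negative curves in \cite{BHK+13}, \cite{Hao19} and \cite{LP20}. Our Prop.~\ref{MY-prop} is a variant of Miyaoka's inequality which also applies on rational and ruled surfaces, and we derive it from Langer's theorem. What is new here is its combination with the first estimate, which gives a degree bound that is uniform in families (Prop.~\ref{degree-prop}).

\noindent In section~\ref{Sesh-sec} we apply this bound to Seshadri constants. Oguiso \cite{Ogu02} proved that in a family of polarized surfaces they take finitely many values below any number which is strictly smaller than the volume bound. Harbourne and Ro\'e \cite{HR08} proved results of the same kind for several points. These results leave open whether the values accumulate at the volume bound itself. For sixteen points in the plane we show that they do not.

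\begin{thm}[\textbf{$=$ Theorem~\ref{16-thm}}]
Let $p_1,\ldots,p_{16}\in\mathbb{P}^2_{\mathbb{C}}$ be any distinct points. An irreducible curve $C$ of degree $d$ with $\sum_i\mult_{p_i}C>4d$ has $d\leq 515$. Consequently, the Seshadri constant $\varepsilon(p_1,\ldots,p_{16})$ takes only finitely many values, and the set of configurations on which it equals $\frac14$ is Zariski open and dense.
\end{thm}

\noindent We also obtain Nagata's inequality up to an additive constant on a Zariski open set for other numbers of points (Cor.~\ref{r-cor}), and a finiteness statement for one-point Seshadri constants (Cor.~\ref{one-point-cor}).

\section{Notions and tools} \label{tools-sec}

\noindent We work over $\mathbb{C}$. Varieties are irreducible, surfaces are smooth, connected and projective, and irreducible curves are reduced. In the following $Y$ is a surface with canonical divisor $K$, we write $e(\cdot)$ for the topological Euler number, and
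\[ c(Y) := 3e(Y)-K^2. \]
Blowing up a point increases $c(Y)$ by $4$.

\subsection{Adjunction}
Let $C\subset Y$ be an irreducible curve of geometric genus $g$. Let $m_1,\ldots,m_s$ be the multiplicities of $C$ and of its strict transforms at some distinct, possibly infinitely near, points. Then
\begin{equation} \label{adj-eq}
2g-2+\sum_{j}m_j(m_j-1)\leq C^2+K\cdot C.
\end{equation}
In particular,
\begin{equation} \label{adj-weak-eq}
-C^2\leq K\cdot C+2.
\end{equation}

\subsection{The intersection form}
By the Hodge index theorem, the intersection form on $N^1(Y)_{\mathbb{R}}$ is negative definite on every subspace orthogonal to a class of positive square. On such a subspace we write $\|y\|:=\sqrt{-y^2}$. By Riemann--Roch, a $\mathbb{Q}$-divisor $D$ with $D^2>0$ is big if $D\cdot H>0$ for some nef divisor $H$.

\subsection{Orbifold Euler numbers} \label{orb-ssec}
Let $C\subset Y$ be an irreducible curve and $\alpha\in[0,1]$ a rational number. Langer \cite{Lan03} attaches a local orbifold Euler number $\eorb(x;Y,\alpha C)$ to each singular point $x$ of $C$, and defines
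\[ \eorb(Y,\alpha C) := e(Y)-\alpha\, e(C\setminus\operatorname{Sing}C)+\sum_{x\in\operatorname{Sing}C}\bigl(\eorb(x;Y,\alpha C)-1\bigr). \]
We need the following two results of that paper.

\begin{thm}[Langer \cite{Lan03}] \label{Langer-thm}
Assume that $(Y,\alpha C)$ is log canonical.
\begin{enumerate}
\item If a positive multiple of $K+\alpha C$ is effective, then $(K+\alpha C)^2\leq 3\,\eorb(Y,\alpha C)$.
\item For every $x\in\operatorname{Sing}C$ we have $\eorb(x;Y,\alpha C)\leq\bigl(1-\frac{\alpha}{2}\mult_xC\bigr)^2$.
\end{enumerate}
\end{thm}

\noindent The pair is log canonical, and even klt, if $\alpha\mult_xC<1$ at every point $x$ \cite[Prop.~9.5.13]{Laz04}.

\subsection{Cycles of bounded degree} \label{Chow-ssec}
Let $X\rightarrow T$ be a projective morphism with a relatively ample divisor $H$, let $L$ be an $\mathbb{R}$-Cartier $\mathbb{R}$-divisor on $X$, and let $d_0>0$. The effective $1$-cycles of $H$-degree at most $d_0$ in the fibres are parametrized by a relative Chow scheme. This scheme is proper over $T$, and the $L$-degree is locally constant on it \cite[I.3]{Kol96}. Therefore the set
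\[ Z(d_0):=\{t\in T\mid X_t \text{ has an effective $1$-cycle } \Gamma \text{ with } H\cdot\Gamma\leq d_0,\ L\cdot\Gamma<0\} \]
is Zariski closed in $T$. It contains no $t$ for which $L_t$ is nef.

\section{Inequalities for negative curves} \label{ineq-sec}

\subsection{An upper bound for $-C^2$}
We first treat curves whose multiplicities are small compared with $1/\alpha$.

\begin{lem} \label{small-mult-lem}
Let $C\subset Y$ be an irreducible curve and $\alpha\in(0,\frac12]$ a rational number. Assume that $\alpha\mult_xC<1$ for all $x\in C$ and that $K+\alpha C$ is big. Then
\[ -(3-\alpha)\,C^2\leq K\cdot C+\frac{c(Y)}{\alpha}. \]
\end{lem}
\begin{proof}
Let $g$ be the geometric genus of $C$. For $x\in\operatorname{Sing}C$ let $\mu_x\geq2$ be the multiplicity and $b_x\leq\mu_x$ the number of branches. Then $e(C\setminus\operatorname{Sing}C)=2-2g-\sum_xb_x$, and Thm.~\ref{Langer-thm}(2) gives
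\begin{align*}
\eorb(Y,\alpha C) &\leq e(Y)+\alpha(2g-2)+\sum_x\Bigl(\alpha b_x-\alpha\mu_x+\frac{\alpha^2\mu_x^2}{4}\Bigr)\\
&\leq e(Y)+\alpha\Bigl(2g-2+\sum_x\mu_x(\mu_x-1)\Bigr)\\
&\leq e(Y)+\alpha\,(C^2+K\cdot C).
\end{align*}
The second inequality uses $\alpha\mu_x/4\leq\mu_x-1$, and the third is (\ref{adj-eq}). By Thm.~\ref{Langer-thm}(1),
\[ K^2+2\alpha\,K\cdot C+\alpha^2C^2\leq 3e(Y)+3\alpha\,(C^2+K\cdot C). \]
Rearranging and dividing by $\alpha$ proves the claim.
\end{proof}

\noindent The restriction on the singularities can be removed, because blowing up a point of large multiplicity only improves the inequality.

\begin{prop} \label{MY-prop}
Let $C\subset Y$ be an irreducible curve, $H$ a nef divisor on $Y$ and $\alpha\in(0,\frac12]$ a rational number. Assume that
\begin{enumerate}
\item[(a)] $K^2+\alpha(2-\alpha)\,K\cdot C-2\alpha^2>0$, and
\item[(b)] $(K+\alpha C)\cdot H>0$.
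\end{enumerate}
Then
\[ -(3-\alpha)\,C^2\leq K\cdot C+\frac{c(Y)}{\alpha}. \]
\end{prop}
\begin{proof}
Blow up points at which the strict transform of $C$ has multiplicity at least $1/\alpha$, for as long as there are any. Since $1/\alpha\geq2$, the process stops by (\ref{adj-eq}). Let $\pi:\widetilde{Y}\rightarrow Y$ be the composition of these blow-ups. Let $m_1,\ldots,m_s\geq1/\alpha$ be the multiplicities at the centres and $F_1,\ldots,F_s$ the total transforms of the exceptional curves. The strict transform $\widetilde{C}$ of $C$ and the canonical divisor $\widetilde{K}$ of $\widetilde{Y}$ satisfy
\[ \widetilde{K}+\alpha\widetilde{C}=\pi^\ast(K+\alpha C)-\sum_j(\alpha m_j-1)F_j. \]
Since $0\leq\alpha m_j-1\leq\alpha(m_j-1)$, inequality (\ref{adj-eq}) implies
\[ \sum_j(\alpha m_j-1)^2\leq\alpha^2\sum_jm_j(m_j-1)\leq\alpha^2(C^2+K\cdot C+2). \]
Hence, by (a),
\begin{align*}
(\widetilde{K}+\alpha\widetilde{C})^2 &\geq (K+\alpha C)^2-\alpha^2(C^2+K\cdot C+2)\\
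&= K^2+\alpha(2-\alpha)\,K\cdot C-2\alpha^2>0.
\end{align*}
By (b) we have $(\widetilde{K}+\alpha\widetilde{C})\cdot\pi^\ast H>0$, so $\widetilde{K}+\alpha\widetilde{C}$ is big. Thus Lem.~\ref{small-mult-lem} applies to $\widetilde{C}\subset\widetilde{Y}$. Substituting
\[ \widetilde{C}^2=C^2-\sum_jm_j^2,\qquad \widetilde{K}\cdot\widetilde{C}=K\cdot C+\sum_jm_j,\qquad c(\widetilde{Y})=c(Y)+4s, \]
we obtain
\[ -(3-\alpha)\,C^2\leq K\cdot C+\frac{c(Y)}{\alpha}-\sum_j\Bigl((3-\alpha)m_j^2-m_j-\frac{4}{\alpha}\Bigr). \]
Every term of the last sum is non-negative. Indeed, $m_j\geq1/\alpha\geq2$ gives
\[ (3-\alpha)m_j^2\geq\tfrac52m_j^2\geq5m_j\geq m_j+\frac4\alpha. \qedhere \]
\end{proof}

\subsection{A lower bound for $-C^2$} \label{lower-ssec}
Let $H$ be ample, and let $L$ be a real class with $L^2=0$ and $L\cdot H>0$. Set
\[ M:=\frac{1}{L\cdot H}\Bigl(H-\frac{H^2}{2\,L\cdot H}\,L\Bigr). \]
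Then $M^2=0$, $L\cdot M=1$ and $H\cdot M>0$. The plane spanned by $L$ and $M$ contains $H$, so its orthogonal complement $W$ is negative definite. Let $K'$ be the orthogonal projection of $K$ to $W$.

\begin{lem} \label{Hodge-lem}
Let $C\subset Y$ be an irreducible curve with $k:=-L\cdot C>0$. Set $n:=M\cdot C$, and let $y$ be the orthogonal projection of $C$ to $W$. Then $n>0$, and
\begin{gather*}
H\cdot C\leq n\,L\cdot H, \qquad -C^2=2nk+\|y\|^2,\\
K\cdot C\leq n\,K\cdot L+k\,|K\cdot M|+\|K'\|\,\|y\|.
\end{gather*}
\end{lem}
\begin{proof}
We have $C\equiv nL-kM+y$. Intersecting with $H$ gives $0<H\cdot C=n\,L\cdot H-k\,M\cdot H$. This shows $n>0$ and the first inequality. The other two statements follow by squaring, and by intersecting with $K$ and using the Cauchy--Schwarz inequality on $W$.
\end{proof}

\section{Proof of $L\cdot C>-\lambda(L)-\delta$} \label{proof-sec}

\noindent Both Thm.~\ref{open-thm} and Thm.~\ref{defect-thm} follow from a degree bound which does not require $L$ to be nef.

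\begin{prop} \label{degree-prop}
Let $H$ be an ample divisor on $Y$, let $L$ be a real class with $L^2\geq0$ and $L\cdot H>0$, and let $\delta>0$. There is a number $d_0$, depending only on $\delta$, on $e(Y)$ and on the intersection matrix of $K$, $H$ and $L$, such that every irreducible curve $C\subset Y$ with
\[ L\cdot C\leq-\lambda(L)-\delta \]
satisfies $H\cdot C\leq d_0$.
\end{prop}
\begin{proof}
We call a quantity \emph{bounded} if it is bounded from above in terms of the data listed in the statement. Write $\lambda:=\lambda(L)$ and $k:=-L\cdot C\geq\lambda+\delta$.

\vspace{0.2cm}

\noindent \textit{Case 1: $L^2=0$.} We use the notation of \ref{lower-ssec}. The numbers $K\cdot M$ and $\|K'\|$ are determined by the intersection matrix of $K$, $H$ and $L$. By Lem.~\ref{Hodge-lem} it is enough to bound $n$. Fix a rational number $\alpha$ with
\[ 0<\alpha\leq\min\Bigl\{\frac12,\frac{2\delta}{\lambda+\delta}\Bigr\}. \]
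This choice guarantees
\begin{equation} \label{alpha-eq}
(6-3\alpha)\,k\geq(6-3\alpha)(\lambda+\delta)\geq6\lambda\geq K\cdot L.
\end{equation}

\noindent If condition (a) of Prop.~\ref{MY-prop} fails, then $K\cdot C$ is bounded. Since
\[ 2n\delta\leq-C^2\leq K\cdot C+2 \]
by Lem.~\ref{Hodge-lem} and (\ref{adj-weak-eq}), $n$ is bounded as well. If condition (b) fails, then $H\cdot C\leq-K\cdot H/\alpha$, and we are done.

\noindent So assume that both conditions hold. Then Prop.~\ref{MY-prop}, Lem.~\ref{Hodge-lem} and (\ref{alpha-eq}) give
\[ (3-\alpha)\bigl(2nk+\|y\|^2\bigr)\leq(6-3\alpha)\,nk+k\,|K\cdot M|+\|K'\|\,\|y\|+\frac{|c(Y)|}{\alpha}. \]
Since $\|K'\|\,\|y\|-(3-\alpha)\|y\|^2\leq\frac14\|K'\|^2$, it follows that
\[ \alpha nk\leq k\,|K\cdot M|+\frac{\|K'\|^2}{4}+\frac{|c(Y)|}{\alpha}. \]
Dividing by $\alpha k$ and using $k\geq\delta$ we obtain
\[ n\leq\frac{|K\cdot M|}{\alpha}+\frac{1}{\alpha\delta}\Bigl(\frac{\|K'\|^2}{4}+\frac{|c(Y)|}{\alpha}\Bigr). \]

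\vspace{0.2cm}

\noindent \textit{Case 2: $L^2>0$.} Here adjunction suffices. Let $y$, $H'$ and $K'$ now denote the orthogonal projections of $C$, $H$ and $K$ to the negative definite space $L^\perp$. Then $C\equiv-\frac{k}{L^2}L+y$, and
\[ \|H'\|^2=\theta\,\frac{(L\cdot H)^2}{L^2},\qquad\text{where}\quad\theta:=1-\frac{H^2\,L^2}{(L\cdot H)^2}\in[0,1). \]
From $0<H\cdot C=-k\frac{L\cdot H}{L^2}+H'\cdot y$ we deduce both
\[ H\cdot C\leq\|H'\|\,\|y\| \qquad\text{and}\qquad \frac{k^2}{L^2}\leq\theta\,\|y\|^2. \]
The second inequality and (\ref{adj-weak-eq}) imply
\[ (1-\theta)\|y\|^2\leq-C^2\leq K\cdot C+2\leq\Bigl(\frac{|K\cdot L|}{\sqrt{L^2}}+\|K'\|\Bigr)\|y\|+2. \]
Hence $\|y\|$ is bounded, and so is $H\cdot C$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{defect-thm}]
Let $H$ be a relatively ample divisor on $X$. The number $e(X_t)$ and the intersection matrix of $K_{X_t}$, $H_t$ and $L_t$ do not depend on $t$. Since $L$ is nef on one fibre, we have $L_t^2\geq0$ and $L_t\cdot H_t\geq0$ for all $t$. In particular, $\lambda:=\lambda(L_t)$ is defined and independent of $t$.

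\noindent If $L_t\cdot H_t=0$, then $L_t\equiv0$ for every $t$ by the Hodge index theorem, and we take $U=T$. Otherwise Prop.~\ref{degree-prop} provides a single bound $d_0$ for all fibres. Set $U:=T\setminus Z(d_0)$. By \ref{Chow-ssec} this set is open and contains every $t$ for which $L_t$ is nef. If a fibre $X_t$ contains an irreducible curve $C$ with $L\cdot C\leq-\lambda-\delta$, then $H\cdot C\leq d_0$, so $t\notin U$.

\noindent If $L$ is a line bundle, choose $\delta=\lfloor\lambda\rfloor+1-\lambda$. Over $U$ the integer $L\cdot C$ is then larger than $-\lfloor\lambda\rfloor-1$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{open-thm}]
We may assume that $L$ is nef on some fibre. As $\lambda(L_t)\leq\frac46<1$, the last statement of Thm.~\ref{defect-thm} shows that $L_t$ is nef for all $t\in U$. Since $U$ contains every $t$ for which $L_t$ is nef, it is the set in question.
\end{proof}

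\begin{rem} \label{char-rem}
Thm.~\ref{open-thm} fails in characteristic $2$, by the mechanism used in \cite{Lan15}. Monsky \cite{Mon98} found a one-parameter family of smooth plane quartics $B_t$ whose Hilbert--Kunz multiplicity is $3$ for transcendental $t$ and larger than $3$ for algebraic $t\neq0$. For a smooth plane quartic this multiplicity equals $3$ exactly when $\Omega_{\mathbb{P}^2}|_{B_t}$ is strongly semistable \cite{Tri05}. After a base change we can twist this bundle to a bundle $V_t$ of degree $0$. On $\mathbb{P}(V_t)$ the line bundle $L_t=\mathcal{O}(1)$ has $L_t^2=0$ and $K\cdot L_t=4$, and it is nef exactly when $V_t$ is strongly semistable. So it is nef on the generic fibre, but not over any non-empty open set.
\end{rem}

\begin{rem}
For a line bundle with $L^2=0$ and $K\cdot L=6$, and a curve with $L\cdot C=-1$, the terms of order $n$ in the proof of Prop.~\ref{degree-prop} cancel as $\alpha\rightarrow0$. This is why our argument for openness stops at sectional genus $3$.
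\end{rem}

\section{Seshadri constants and Nagata's inequality} \label{Sesh-sec}

\noindent For distinct points $p_1,\ldots,p_r\in\mathbb{P}^2$ the Seshadri constant is
\[ \varepsilon(p_1,\ldots,p_r):=\inf_C\frac{\deg C}{\sum_i\mult_{p_i}C}, \]
where $C$ runs through the irreducible curves containing at least one of the points. It is at most $1/\sqrt{r}$. Equality holds if and only if
\[ L_r:=\sqrt{r}\,\ell-E_1-\cdots-E_r \]
is nef on the blow-up $Y$ of the points. These blow-ups form a smooth projective family over the configuration space $T_r$ of $r$ distinct ordered points, and
\[ L_r^2=0,\qquad K\cdot L_r=r-3\sqrt{r},\qquad c(Y)=4r. \]
If $r\geq16$ is a square, Nagata \cite{Nag59} proved that $L_r$ is nef for very general points. For $r=16$ we have $K\cdot L_r=4$, so Thm.~\ref{open-thm} applies. In this case the degree bound can be made explicit.

\begin{thm} \label{16-thm}
Let $p_1,\ldots,p_{16}\in\mathbb{P}^2_{\mathbb{C}}$ be any distinct points. An irreducible curve $C$ of degree $d$ with $\sum_i\mult_{p_i}C>4d$ has $d\leq515$. Consequently, $\varepsilon(p_1,\ldots,p_{16})$ takes only finitely many values on $T_{16}$, and the set on which it equals $\frac14$ is Zariski open and dense.
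\end{thm}
\begin{proof}
Let $m_i:=\mult_{p_i}C$ and $\sum_im_i=4d+k$, with $k\geq1$. We may assume $d\geq10$. The strict transform $\overline{C}\subset Y$ satisfies $K\cdot\overline{C}=d+k$ and, by the Cauchy--Schwarz inequality,
\[ -\overline{C}^2=\sum_im_i^2-d^2\geq\frac{(4d+k)^2}{16}-d^2>\frac{dk}{2}. \]
We apply Prop.~\ref{MY-prop} with $\alpha=\frac12$ and $H=\ell$. Since $K^2=-7$, condition (a) reads $d+k>10$. Condition (b) reads $d>6$. Both hold. As $c(Y)=64$, we obtain
\[ \tfrac54\,dk<d+k+128. \]
Therefore $\frac54d-1\leq k\bigl(\frac54d-1\bigr)<d+128$, that is, $d<516$.

\noindent If $\varepsilon(p_1,\ldots,p_{16})<\frac14$, it is the infimum of $d/\sum_im_i$ over such curves. Since $d\leq515$ and $m_i\leq d$, these quotients lie in a finite set which does not depend on the points.

\noindent Finally, fix $d$ and $m_1,\ldots,m_{16}\geq0$. The existence of a non-zero form of degree $d$ vanishing to order at least $m_i$ at each $p_i$ is a rank condition, so it defines a closed subset of $T_{16}$. Let $Z$ be the union of these subsets for $1\leq d\leq515$ and $\sum_im_i=4d+1$. By the first part, $Z$ contains every configuration with $\varepsilon<\frac14$. Conversely, at a configuration in $Z$ some irreducible factor of the form has total multiplicity larger than four times its degree, so $\varepsilon<\frac14$. Thus $\varepsilon=\frac14$ exactly on the open set $T_{16}\setminus Z$, which is non-empty by Nagata's theorem.
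\end{proof}

\noindent For other numbers of points we get Nagata's inequality with an additive constant.

\begin{cor} \label{r-cor}
Let $r\geq10$ and $\delta>0$. The irreducible plane curves $C$ which satisfy
\begin{equation} \label{r-eq}
\sum_{i=1}^r\mult_{p_i}C\geq\sqrt{r}\,\deg C+\frac{r-3\sqrt{r}}{6}+\delta
\end{equation}
for some distinct points $p_1,\ldots,p_r$ have degree bounded in terms of $r$ and $\delta$. If $L_r$ is nef for one configuration, then there is a dense Zariski open subset of $T_r$ on which no irreducible curve satisfies (\ref{r-eq}).
\end{cor}
\begin{proof}
The divisor $H:=\ell+\sum_i(\ell-E_i)$ is ample on every fibre by the Nakai--Moishezon criterion, $H-\ell$ is nef, and $L_r\cdot H>0$. Inequality (\ref{r-eq}) says that the strict transform of $C$ has $L_r$-degree at most $-\lambda(L_r)-\delta$. The two statements now follow from Prop.~\ref{degree-prop} and Thm.~\ref{defect-thm}.
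\end{proof}

\noindent For example, there is a dense Zariski open set of configurations of $25$ points on which every irreducible curve of degree $d$ has total multiplicity at most $5d+1$. For non-square $r$ the hypothesis on $L_r$ is Nagata's conjecture, a proof of which has recently been announced in \cite{Ope26} (see also \cite{Tev26}). None of our proofs depends on it.

\begin{cor} \label{one-point-cor}
Let $X\rightarrow T$ be a smooth projective family of surfaces and $A$ a relatively ample line bundle. Assume that $A_t^2=s^2$ for a positive integer $s$, and that $K_{X_t}\cdot A_t+s\leq4$. Then the Seshadri constants $\varepsilon(A_t;x)$, for $t\in T$ and $x\in X_t$, take only finitely many values.
\end{cor}
\begin{proof}
Blowing up the diagonal of $X\times_TX$ gives a smooth projective family over $X$. Its fibre over $x\in X_t$ is the blow-up $\pi:Y\rightarrow X_t$ at $x$, with exceptional curve $E$. Let $H$ be a relatively ample divisor on this family, and set $L:=\pi^\ast A-sE$. Then $L^2=0$ and $K\cdot L=K_{X_t}\cdot A_t+s\leq4$. Since $L\cdot\pi^\ast A>0$, the class $L$ lies in the closure of the positive cone, so $L\cdot H>0$.

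\noindent We always have $\varepsilon(A_t;x)\leq s$. If the inequality is strict, then $\varepsilon(A_t;x)$ is the infimum of $(\pi^\ast A\cdot C)/(E\cdot C)$ over the irreducible curves $C\subset Y$ with $L\cdot C\leq-1$. By Prop.~\ref{degree-prop} with $\delta=\frac13$, these curves have bounded $H$-degree, independently of $t$ and $x$. For large $a$ the divisors $aH-\pi^\ast A$ and $aH-E$ are relatively ample. Hence the positive integers $\pi^\ast A\cdot C$ and $E\cdot C$ are bounded as well.
\end{proof}

\noindent The corollary applies, for instance, to polarized K3 and Enriques surfaces of degree $4$ or $16$, with no restriction on the Picard number.

\end{document}
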